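\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\op}{_{2\to 2}}

\begin{document}

\title{A short proof of the restricted isometry property\\
for time-frequency structured random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Pfander, Rauhut and Tropp on the
restricted isometry constants of an $n\times n^2$ Gabor synthesis matrix with a
Rademacher or Steinhaus window. The proof consists of the Hanson--Wright
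inequality, one union bound and one second moment computation. It needs no
chaining, no covering numbers and no matrix concentration. It yields both the
expectation bound and the deviation bound with smaller logarithmic factors, so
that $s\le c\,(n/\log n)^{2/3}$ suffices for the restricted isometry property
of order $s$. As a supplement, we show that repeating the argument on dyadic
scales extends this range to $s\log s\le c\,n/\log^2 n$.
\end{abstract}

\noindent\textbf{Key words:} compressive sensing, restricted isometry property,
Gabor system, Hanson--Wright inequality, empirical method.

\section{Introduction and statements of results}

For a matrix with independent Gaussian entries, the restricted isometry
property (RIP) follows from a tail bound for one vector and a union bound over
a net. The matrices that arise in applications usually carry far less
randomness. Their tail bounds are too weak to pay for a net of all sparse
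vectors, and the standard remedy is chaining.

A basic example is the matrix whose $n^2$ columns are the time-frequency shifts
of one random vector in $\C^n$. Pfander, Rauhut and Tropp \cite{PRT} proved that
it has the RIP of order $s$ for $s$ up to about $n^{2/3}$, well beyond the range
$s\le c\sqrt n$ accessible through coherence. Their proof, like the later
improvement by Krahmer, Mendelson and Rauhut \cite{KMR}, combines a chaining
theorem for chaos processes with several covering number estimates.

This paper shows that one union bound is enough after all. We take it over
vectors with only about $\sqrt s$ nonzero entries. These are too few to
approximate the $s$-sparse vectors, but every $s$-sparse unit vector is an exact
average of them, and an estimate for a sesquilinear form can be averaged in each
argument separately.

Section~\ref{sec:cs} fixes the terminology, and Section~\ref{sec:tf} states the
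main result, Theorem~\ref{thm:main}. Sections~\ref{sec:appl} and
\ref{sec:previous} describe an application and the earlier work. The complete
proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:expectation},
\ref{sec:lemmas} and \ref{sec:probability}. Section~\ref{sec:linear} contains
the supplement, on which nothing else depends.

\subsection{Compressive sensing}\label{sec:cs}

Let $T_s$ be the set of $x\in\C^N$ with $\|x\|_2=1$ and at most $s$ nonzero
entries. The restricted isometry constant of order $s$ of a matrix
$\Psi\in\C^{n\times N}$ is
\begin{equation}\label{eq:delta}
  \delta_s=\sup_{x\in T_s}\big|\|\Psi x\|_2^2-1\big|
          =\sup_{x\in T_s}|x^*Hx|,\qquad H=\Psi^*\Psi-I.
\end{equation}
One speaks of the RIP when this number is small. If $\delta_{2s}<\sqrt2-1$, for
instance, then $\ell_1$-minimization recovers every $s$-sparse $x$ from $\Psi x$,
and the recovery is stable under noise \cite{Candes}.

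We write $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|\op$ for the operator
norm and $\log$ for the natural logarithm.

\subsection{Random Gabor synthesis matrices}\label{sec:tf}

Index the coordinates of $\C^n$ by the cyclic group $\Z_n$. Translation,
modulation and the time-frequency shifts are the unitary operators
\[
  (Th)_q=h_{q-1},\qquad (Mh)_q=e^{2\pi iq/n}h_q,\qquad
  \pi(\lambda)=M^\ell T^k,\quad \lambda=(k,\ell)\in\Z_n^2 .
\]
Let $\epsilon\in\C^n$ have independent entries, uniformly distributed either on
$\{-1,1\}$ (a Rademacher sequence) or on the unit circle (a Steinhaus sequence).
The Gabor synthesis matrix $\Psi=\Psi_g\in\C^{n\times n^2}$ with window
$g=n^{-1/2}\epsilon$ has the columns $\pi(\lambda)g$, $\lambda\in\Z_n^2$. From now
on $\delta_s$ and $H$ refer to this matrix.

\begin{theorem}\label{thm:main}
Let $2\le s\le n$, and put $\eta=\sqrt{s^{3/2}\log(n)/n}$ and $C_0=650$.
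\begin{enumerate}
\item[(a)] We have $\E\,\delta_s\le 2C_0\max\{\eta,\eta^2\}$.
\item[(b)] For $0\le\tau\le1$,
\[
  \P(\delta_s\ge\E\,\delta_s+\tau)\le e^{-\tau^2/\sigma^2},
  \qquad\text{where }\sigma^2=3C_0^2\,\eta^2 .
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{PRT} asserts, for $s\le n$, that
\[
  \E\,\delta_s\le\max\Big\{C_1\sqrt{\frac{s^{3/2}}{n}}\,\log s\,\sqrt{\log n},\
  C_2\frac{s^{3/2}\log^{3/2}n}{n}\Big\},
\]
and that (b) holds with $\sigma^2=C_3\,s^{3/2}\log n\,\log^2(s)/n$. For $s\ge2$
both assertions follow from Theorem~\ref{thm:main}, because
$\log n\ge\log s\ge\log2$. For $s=1$ there is nothing to prove, since the columns
of $\Psi$ are unit vectors and so $\delta_1=0$.

The method is not confined to the exponent $3/2$. At the price of a dyadic
decomposition and one standard matrix inequality, it gives the following
supplement.

\begin{theorem}\label{thm:linear}
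Let $2\le s\le n$ and $u\ge1$. With probability at least $1-n^{-u}$,
\[
  \delta_s\le C\max\{\rho,\rho^2\},\qquad
  \rho=\sqrt{\frac{u\,s\log s\,\log^2n}{n}},
\]
where $C$ is a universal constant.
\end{theorem}

\subsection{Application to channel identification and radar}\label{sec:appl}

A wireless channel or a radar scene with $s$ scatterers is modeled by an operator
$\Gamma=\sum_\lambda x_\lambda\pi(\lambda)$ with $s$-sparse $x$. Each active index
$\lambda$ records a delay and a Doppler shift \cite{HS,PRTa}. The response to a
probing signal $g$ is $\Gamma g=\Psi_gx$. By Theorem~\ref{thm:main}, with high
probability one random probe of length $n\ge Cs^{3/2}\log n$ identifies all such
operators simultaneously and stably.

\subsection{Relation with previous work}\label{sec:previous}

Coherence estimates \cite{PRTa} give the RIP for $n\ge Cs^2\log n$, and
\cite{PRT} lowers this to $n\ge Cs^{3/2}\log^3n$. The proof in \cite{PRT} rests
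on Talagrand's chaining bound for chaos processes. It requires four covering
number estimates in two metrics, one of which uses the noncommutative Khintchine
inequality. Its deviation bound needs, in addition, a concentration inequality
for suprema of chaos processes \cite{BLM} and a vector-valued Dudley inequality.

The simplest earlier route that we know is that of \cite{KMR}; see also
\cite{Dirksen} for the tail estimate. It reaches the near-linear condition
$n\ge Cs\log^2s\log^2n$. One first proves a generic chaining theorem for suprema
of chaos processes. The resulting $\gamma_2$-functional is then bounded by
Dudley's integral, and the covering numbers are estimated by a volume argument
and by Maurey's method with the noncommutative Khintchine inequality. Of these
ingredients, our proof of Theorem~\ref{thm:main} keeps only Maurey's random
sampling, and it replaces the theorem on suprema by the classical tail bound for
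a single quadratic form \cite{HW,RV}. Theorem~\ref{thm:linear} saves a factor
$\log s$ in the condition of \cite{KMR}, though with a larger failure
probability.

Several ideas used below have appeared elsewhere. Sampling from a convex
combination is Maurey's empirical method \cite{Carl,Pisier}. Two independent
samples already occur in \cite[Section~3]{PRT}, and Lemma~\ref{lem:sample} is a
condensed version of the second moment computation made there to construct a
net. Oliveira's transfer principle \cite[Lemma~5.1]{Oliveira} averages a
quadratic form over a sparse random sample instead of selecting one realization.
Closest in method is the work of Burstein, Catani and Krause \cite{BCK} on
random ergodic averages. They apply the Hanson--Wright inequality uniformly to a
family of empirical matrices and return to the original matrices by
unbiasedness. Our contribution is the observation that this scheme, with two
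independent samples of size $\sqrt s$, proves the whole theorem of \cite{PRT}.

\section{Expectation of the restricted isometry constants}\label{sec:expectation}

We begin by expressing $H$ through quadratic forms in $\epsilon$. As in
\cite{KMR}, set
\[
  V_x=n^{-1/2}\sum_{\lambda\in\Z_n^2}x_\lambda\pi(\lambda),
  \qquad\text{so that}\qquad \Psi x=V_x\epsilon .
\]
The matrix $M^\ell T^k$ has zero diagonal if $k\ne0$, and $\Tr M^\ell=0$ if
$\ell\ne0$. Hence
$\Tr(\pi(\lambda')^*\pi(\lambda))=\Tr(M^{\ell-\ell'}T^{k-k'})$ equals $n$ if
$\lambda=\lambda'$ and vanishes otherwise. Together with the unitarity of
$\pi(\lambda)$, this gives
\begin{equation}\label{eq:V}
  \Tr(V_z^*V_w)=z^*w,\qquad \|V_z\|_F=\|z\|_2,\qquad
  \|V_z\|\op\le n^{-1/2}\|z\|_1
\end{equation}
for all $z,w\in\C^{n^2}$. In particular,
\begin{equation}\label{eq:chaos}
  z^*Hw=\epsilon^*V_z^*V_w\,\epsilon-\Tr(V_z^*V_w).
\end{equation}
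For one pair $(z,w)$, this quantity is controlled by the Hanson--Wright
inequality \cite{HW,RV}, which we use in the following form.

\begin{lemma}\label{lem:HW}
Let $\epsilon$ be a Rademacher or Steinhaus sequence, $B\in\C^{n\times n}$ and
$t>0$. With probability at least $1-2e^{-t}$,
\[
  |\Re(\epsilon^*B\epsilon-\Tr B)|\le12\big(\sqrt t\,\|B\|_F+t\,\|B\|\op\big).
\]
\end{lemma}

Next we describe the pairs to which it will be applied. Let $(e_\lambda)$ be the
standard basis of $\C^{n^2}$. We call the $4n^2$ vectors $\pm\sqrt{2s}\,e_\lambda$
and $\pm i\sqrt{2s}\,e_\lambda$ \emph{atoms}. Their convex hull is
\[
  K=\Big\{y\in\C^{n^2}:\ \sum_\lambda\big(|\Re y_\lambda|+|\Im y_\lambda|\big)
  \le\sqrt{2s}\Big\},
\]
and $T_s\subset K$ by the Cauchy--Schwarz inequality. For each $y\in K$, fix a
probability distribution on the atoms with mean $y$. An \emph{$m$-sample of $y$}
is the average of $m$ independent atoms with this distribution. It has mean $y$
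and takes values in the set $Z_m$ of all averages of $m$ atoms, repetitions
allowed. This set does not depend on $y$, and since $n\ge2$,
\begin{equation}\label{eq:Z}
  |Z_m|\le(4n^2)^m\le n^{4m},\qquad
  \|V_z\|\op\le\sqrt{2s/n}\quad\text{for }z\in Z_m .
\end{equation}
We write $\E'$ for the expectation over samples, with $\epsilon$ held fixed.

\begin{lemma}\label{lem:sample}
Let $z,w$ be independent $m$-samples of $x\in T_s$, where $m\ge\sqrt s$. Then
\[
  \E'\|V_z^*V_w\|_F\le3\sqrt{s/n}.
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}. They yield a tail bound from
which both parts of Theorem~\ref{thm:main} follow.

\begin{proposition}\label{prop:tail}
In the setting of Theorem~\ref{thm:main}, for all $u\ge1$,
\[
  \P\big(\delta_s\ge C_0\max\{\sqrt u\,\eta,\ u\eta^2\}\big)\le e^{-u}.
\]
\end{proposition}

\begin{proof}
Put $m=\lceil\sqrt s\,\rceil$ and $t=10\,um\log n$. Then $2\le m\le2\sqrt s$ and
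$st/n\le20u\eta^2$. Apply Lemma~\ref{lem:HW} to $B=V_z^*V_w$ for every pair
$z,w\in Z_m$. By \eqref{eq:chaos}, \eqref{eq:Z} and the union bound,
\begin{equation}\label{eq:good}
  |\Re z^*Hw|\le12\Big(\sqrt t\,\|V_z^*V_w\|_F+\frac{2st}{n}\Big)
  \qquad\text{for all }z,w\in Z_m ,
\end{equation}
except with probability at most $2n^{8m}e^{-t}\le2n^{-2um}\le2\cdot16^{-u}\le e^{-u}$.

Fix an $\epsilon$ for which \eqref{eq:good} holds. Let $x\in T_s$ be arbitrary,
and let $z,w$ be independent $m$-samples of $x$. By independence,
$\E'z^*Hw=x^*Hx$, and this number is real. Averaging \eqref{eq:good} and using
Lemma~\ref{lem:sample}, we obtain
\[
  |x^*Hx|\le\E'|\Re z^*Hw|\le36\sqrt{\frac{st}{n}}+24\,\frac{st}{n}
  \le161\sqrt u\,\eta+480\,u\eta^2 .
\]
Take the supremum over $x$ and note that $161+480<C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $X=\delta_s/(C_0\max\{\eta,\eta^2\})$. By Proposition~\ref{prop:tail},
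$\P(X\ge u)\le e^{-u}$ for $u\ge1$. Thus
$\E X\le1+\int_1^\infty e^{-u}\,du\le2$.
\end{proof}

\begin{remark}
The sample $z$ is a poor approximation of $x$, as
$\E'\|z-x\|_2^2=(2s-1)/m$ is of order $\sqrt s$. A net argument would have to
follow this error through finer scales. Here it never has to be estimated,
because it has mean zero.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only that the matrices $\pi(\lambda)$
have $n$ orthonormal rows and are mutually orthogonal in the trace inner
product. The $N$ cyclic shifts on $\C^N$, restricted to a fixed set of $n$ rows,
share these properties. Hence the theorem also holds for $n\times N$ partial
random circulant matrices, with $\log N$ in place of $\log n$. This gives the RIP
for $n\ge Cs^{3/2}\log N$, where \cite{RRT} requires $n\ge C(s\log N)^{3/2}$.
\end{remark}

\section{Proof of the auxiliary estimates}\label{sec:lemmas}

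\subsection{Proof of Lemma \ref{lem:sample}}

Write $z=\frac1m\sum_{j=1}^ma_j$ with independent atoms $a_j$ of mean $x$. Every
atom $a$ satisfies $V_aV_a^*=(2s/n)I$, while $\E'V_{a_j}V_{a_k}^*=V_xV_x^*$ for
$j\ne k$. Therefore
\[
  S:=\E'V_zV_z^*=\Big(1-\frac1m\Big)V_xV_x^*+\frac{2s}{mn}\,I .
\]
Since $z$ and $w$ are independent and identically distributed,
\[
  \E'\|V_z^*V_w\|_F^2=\E'\Tr(V_zV_z^*\,V_wV_w^*)=\Tr(S^2)=\|S\|_F^2 .
\]
Using \eqref{eq:V}, $\|x\|_1\le\sqrt s$ and $m\ge\sqrt s$, we conclude that
\[
  \E'\|V_z^*V_w\|_F\le\|S\|_F\le\|V_x\|\op\|V_x\|_F+\frac{2s}{m\sqrt n}
  \le3\sqrt{s/n},
\]
as claimed. \qed

\subsection{Proof of Lemma \ref{lem:HW}}

We include the standard argument by decoupling and Gaussian comparison
\cite{RV}, so as to cover both distributions with an explicit constant. Assume
$B\ne0$, and put
\[
  Y=\Re(\epsilon^*B\epsilon-\Tr B),\qquad
  R=\sqrt t\,\|B\|_F+t\,\|B\|\op,\qquad \theta=t/(8R).
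\]
Since $|\epsilon_q|=1$, the diagonal of $B$ does not contribute to $Y$. Hence $Y$
is the average of $4\Re\epsilon^*A\epsilon$, with $A=PB(I-P)$, over all $2^n$
coordinate projections $P$. For fixed $P$, the vectors $P\epsilon$ and
$(I-P)\epsilon$ are independent. So $\epsilon^*A\epsilon$ is distributed as
$\epsilon^*A\tilde\epsilon$, where $\tilde\epsilon$ is an independent copy of
$\epsilon$.

Let $\gamma\in\C^n$ be a further independent vector whose $2n$ real coordinates
are independent standard normal variables. For $v\in\C^n$, the variable
$\Re(\overline{\epsilon_q}v_q)$ is symmetric and bounded by $|v_q|$, so
\[
  \E e^{\Re\epsilon^*v}\le\prod_q\cosh|v_q|\le e^{\|v\|_2^2/2}
  =\E e^{\Re\gamma^*v}.
\]
Apply this first to $\epsilon$ and then to $\tilde\epsilon$. If $\mu_j$ are the
singular values of $A$, the unitary invariance of $\gamma$ gives
\[
  \E e^{4\theta\Re\epsilon^*A\tilde\epsilon}
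  \le\E e^{4\theta\Re\gamma^*A\tilde\epsilon}
  \le\E e^{8\theta^2\|A^*\gamma\|_2^2}
  =\prod_j\frac1{1-16\theta^2\mu_j^2}
  \le e^{32\theta^2\|B\|_F^2}\le e^{t/2}.
\]
Here we used $16\theta^2\mu_j^2\le16\theta^2\|B\|\op^2\le1/4$, the inequality
$(1-y)^{-1}\le e^{2y}$ on $[0,1/4]$, and $\|A\|_F\le\|B\|_F$. Jensen's inequality
for the average over $P$ now shows that $\E e^{\theta Y}\le e^{t/2}$. Thus
$\P(Y>12R)\le e^{t/2-12\theta R}=e^{-t}$. Replacing $B$ by $-B$ gives the other
tail. \qed

\section{Probability estimate}\label{sec:probability}

Theorem~\ref{thm:main}(b) needs no further concentration inequality. The case
$\tau=0$ is trivial, so let $0<\tau\le1$ and put $u=\tau^2/(C_0\eta)^2$. We must
bound the probability by $e^{-u/3}$. Since $\sqrt u\,\eta=\tau/C_0\le1$, we have
\[
  \tau=C_0\max\{\sqrt u\,\eta,\ u\eta^2\}.
\]
If $u\ge1$, Proposition~\ref{prop:tail} gives
$\P(\delta_s\ge\E\,\delta_s+\tau)\le\P(\delta_s\ge\tau)\le e^{-u}$. If $u<1$, then
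$\tau\ge uC_0\max\{\eta,\eta^2\}\ge\frac u2\,\E\,\delta_s$ by part (a), and Markov's
inequality gives
\[
  \P(\delta_s\ge\E\,\delta_s+\tau)\le\frac{\E\,\delta_s}{\E\,\delta_s+\tau}
  \le\frac{2}{2+u}\le1-\frac u3\le e^{-u/3}.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Near-linear scaling}\label{sec:linear}

To prove Theorem~\ref{thm:linear}, we split $x^*Hx$ into about $\log s$ terms and
treat each of them as in Proposition~\ref{prop:tail}. The splitting is an energy
increment argument. Related devices, in which a single budget pays for all
scales, appear in \cite{vH} and, for partial Fourier matrices, in \cite{BIK}.

We use one outside result \cite[Theorem~4.1.1]{Tropp}: for
$A_1,\dots,A_m\in\C^{n\times n}$ and a Rademacher sequence $\xi$,
\[
  \E\Big\|\sum_k\xi_kA_k\Big\|\op\le\sqrt{2v\log(2n)},\quad
  v=\max\Big\{\Big\|\sum_kA_kA_k^*\Big\|\op,\Big\|\sum_kA_k^*A_k\Big\|\op\Big\}.
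\]
Write $\|y\|_V=\|V_y\|\op$. If $A_k=V_{a_k}$ for $m$ atoms $a_k$, then $v=2sm/n$.
After the usual symmetrization, which costs a factor $2$, it follows that a
$2^j$-sample $w$ of any $y\in K$ satisfies
\begin{equation}\label{eq:alpha}
  \E'\|w-y\|_V\le\alpha_j:=4\sqrt{2^{-j}s\log(2n)/n}.
\end{equation}

\paragraph{Decomposition.}
Let $J=\lceil\log_2s\rceil$. For each $x\in T_s$ and $0\le j\le J$, use
\eqref{eq:alpha} to choose $z_j\in Z_{2^j}$ with $\|x-z_j\|_V\le\alpha_j$. Let
$x_j$ be the point of least Euclidean norm in
\[
  K_j=\{y\in K:\ \|y-z_k\|_V\le\alpha_k\text{ for }0\le k\le j\}.
\]
These sets are compact, convex and decreasing, and they contain $x$. Put
$x_{-1}=0$, $d_j=x_j-x_{j-1}$ and $r_j=x-x_j$. The minimality of $x_{j-1}$ gives
$\Re x_{j-1}^*d_j\ge0$, that is, $\|d_j\|_2^2\le\|x_j\|_2^2-\|x_{j-1}\|_2^2$.
Hence
\begin{equation}\label{eq:energy}
  \sum_{j=0}^J\|d_j\|_2^2\le\|x_J\|_2^2\le1 .
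\end{equation}
We have $\|r_j\|_V\le2\alpha_j$ for $-1\le j\le J$, where the case $j=-1$ follows
from \eqref{eq:V}. Since $d_j=r_{j-1}-r_j$, this implies $\|d_j\|_V\le5\alpha_j$.
The vectors $y_j=(r_{j-1}+r_j)/4$ and $\bar y=r_J/2$ lie in the symmetric convex
set $K$, and they satisfy $\|y_j\|_V\le2\alpha_j$, $\|\bar y\|_V\le\alpha_J$ and
$\|\bar y\|_2\le1$. Telescoping the numbers $r_j^*Hr_j$ yields
\begin{equation}\label{eq:telescope}
  x^*Hx=4\sum_{j=0}^J\Re d_j^*Hy_j+4\,\bar y^*H\bar y .
\end{equation}

\paragraph{Union bound.}
Let $D_j$ consist of $Z_{2^j}$ and of all vectors $d_j$ that arise as $x$ ranges
over $T_s$. This set does not depend on $\epsilon$. Since $d_j$ is determined by
$z_0,\dots,z_j$, hence by $2^{j+1}-1$ atoms, we have
$|D_j\times Z_{2^j}|\le n^{12\cdot2^j}$. Put $t_j=15u\,2^j\log n$. By
Lemma~\ref{lem:HW}, \eqref{eq:V} and \eqref{eq:chaos},
\begin{equation}\label{eq:goodj}
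  |\Re d^*Hw|\le12\big(\sqrt{t_j}\,\|d\|_2+t_j\|d\|_V\big)\|w\|_V
\end{equation}
for all $0\le j\le J$, $d\in D_j$ and $w\in Z_{2^j}$, except with probability at
most $\sum_{j\ge0}2n^{-3u2^j}\le4n^{-3u}\le n^{-u}$.

\paragraph{Averaging.}
Fix an $\epsilon$ for which these inequalities hold, and let $x\in T_s$. The
number $\kappa=\sqrt{t_j}\,\alpha_j$ does not depend on $j$. A $2^j$-sample $w$ of
$y_j$ has $\E'\|w\|_V\le3\alpha_j$ by \eqref{eq:alpha}. Averaging \eqref{eq:goodj}
over $w$, with $d=d_j$, gives
\[
  |\Re d_j^*Hy_j|\le36\big(\kappa\|d_j\|_2+5\kappa^2\big).
\]
A $2^J$-sample $w$ of $\bar y$ has $\E'\|w\|_V\le2\alpha_J$ and
$\E'\|w\|_2^2\le1+2s/2^J\le3$. Averaging \eqref{eq:goodj} over two independent
such samples $d,w$ gives $|\bar y^*H\bar y|\le48(\kappa+\kappa^2)$. Insert these
bounds into \eqref{eq:telescope}. Since $\sum_j\|d_j\|_2\le\sqrt{J+1}$ by
\eqref{eq:energy}, we arrive at
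\[
  \delta_s\le C'\big(\sqrt{J+1}\,\kappa+(J+1)\kappa^2\big)
\]
with a universal constant $C'$. Finally,
$(J+1)\kappa^2=240(J+1)\,us\log n\,\log(2n)/n$ is at most a universal multiple of
$\rho^2$. Theorem~\ref{thm:linear} follows. \qed

\begin{thebibliography}{99}

\bibitem{BLM}
Boucheron, S., Lugosi, G., Massart, P.: Concentration inequalities using the
entropy method. Ann. Probab. \textbf{31}(3), 1583--1614 (2003)

\bibitem{BCK}
Burstein, W., Catani, L., Krause, B.: Pointwise convergence of random ergodic
averages at the $L^1$ endpoint. Preprint, arXiv:2610.04106 (2026)

\bibitem{BIK}
Burstein, W., Iosevich, A., Krause, B.: Fourier ratio and restricted isometry
via entropic descent. Preprint, arXiv:2609.22568 (2026)

\bibitem{Candes}
Cand\`es, E.J.: The restricted isometry property and its implications for
compressed sensing. C. R. Math. Acad. Sci. Paris \textbf{346}, 589--592 (2008)

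\bibitem{Carl}
Carl, B.: Inequalities of Bernstein--Jackson-type and the degree of compactness
of operators in Banach spaces. Ann. Inst. Fourier \textbf{35}(3), 79--118 (1985)

\bibitem{Dirksen}
Dirksen, S.: Tail bounds via generic chaining. Electron. J. Probab.
\textbf{20}, no.~53 (2015)

\bibitem{vH}
van Handel, R.: Chaining, interpolation, and convexity. J. Eur. Math. Soc.
\textbf{20}(10), 2413--2435 (2018)

\bibitem{HW}
Hanson, D.L., Wright, F.T.: A bound on tail probabilities for quadratic forms in
independent random variables. Ann. Math. Statist. \textbf{42}, 1079--1083 (1971)

\bibitem{HS}
Herman, M., Strohmer, T.: High-resolution radar via compressed sensing. IEEE
Trans. Signal Process. \textbf{57}(6), 2275--2284 (2009)

\bibitem{KMR}
Krahmer, F., Mendelson, S., Rauhut, H.: Suprema of chaos processes and the
restricted isometry property. Comm. Pure Appl. Math. \textbf{67}(11),
1877--1904 (2014)

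\bibitem{Oliveira}
Oliveira, R.I.: The lower tail of random quadratic forms, with applications to
ordinary least squares and restricted eigenvalue properties. Preprint,
arXiv:1312.2903 (2013)

\bibitem{PRTa}
Pfander, G.E., Rauhut, H., Tanner, J.: Identification of matrices having a
sparse representation. IEEE Trans. Signal Process. \textbf{56}(11), 5376--5388
(2008)

\bibitem{PRT}
Pfander, G.E., Rauhut, H., Tropp, J.A.: The restricted isometry property for
time-frequency structured random matrices. Probab. Theory Related Fields
\textbf{156}, 707--737 (2013); arXiv:1106.3184

\bibitem{Pisier}
Pisier, G.: Remarques sur un r\'esultat non publi\'e de B.~Maurey. In:
S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.~V. \'Ecole Polytechnique,
Palaiseau (1981)

\bibitem{RRT}
Rauhut, H., Romberg, J., Tropp, J.A.: Restricted isometries for partial random
circulant matrices. Appl. Comput. Harmon. Anal. \textbf{32}(2), 242--254 (2012)

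\bibitem{RV}
Rudelson, M., Vershynin, R.: Hanson--Wright inequality and sub-gaussian
concentration. Electron. Commun. Probab. \textbf{18}, no.~82 (2013)

\bibitem{Tropp}
Tropp, J.A.: An introduction to matrix concentration inequalities. Found. Trends
Mach. Learn. \textbf{8}(1--2), 1--230 (2015)

\end{thebibliography}

\end{document}
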